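\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\Q{{\mathbb Q}}
\def\Der{\mathrm{Der}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\B{B\mathrm{aut}_1}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\osp{\mathfrak{osp}}
\def\g{\mathfrak g}
\def\ov{\overline}

\numberwithin{equation}{section}

\begin{document}

\subjclass[2020]{Primary 55P62; Secondary 55R35, 55P15}
\title[Classifying Spaces of $\pi$-finite Spaces]{Finiteness, decidability and a stable range for the rational realization of classifying spaces by $\pi$-finite spaces}
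\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the simply-connected $\pi$-finite spaces $X$ for which $\B(X)$ has a prescribed rational homotopy type $Y$, where $Y$ is arbitrary. We prove that the total rank of $\pi_*(X)$ is bounded by a computable function of $Y$, up to one explicit operation that does not change $\B(X)$. It follows that the realization problem is decidable over $\mathbb R$ and $\mathbb C$. Suppose further that the top homotopy group of $Y$ lies in degree $n$ and all the others lie in degrees $\leq q$. If $n\geq 3q$, the top group must split off as a direct factor, and this range is sharp. If $n\geq 4q-1$, we classify all $X$ and $Y$. As an application, no projective space $\mathbb{C}P^k$ or $\mathbb{H}P^k$, $k\geq1$, is rationally the classifying space of a simply-connected $\pi$-finite space.
\end{abstract}

\keywords{Rational homotopy theory, classifying spaces, Sullivan models, derivations, realization problem.}

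\maketitle

\section{Introduction}

By work of Stasheff, Dold and May \cite{St,D,M}, fibrations with fibre $X$ correspond to maps into $B{\rm aut}(X)$, the classifying space of the monoid of self-homotopy equivalences of $X$. Its universal cover $\B(X)$ is the subject of this paper.

The rational homotopy type of $\B(X)$ can be computed from that of $X$. One may use either the derivations of the minimal Sullivan model \cite{S} or those of the minimal Quillen model \cite{SS}; see also \cite{T}.

The inverse problem is due to Schlessinger (see \cite[p.~519]{FHT}): which spaces are rationally of the form $\B(X)$? Most of the literature takes $X$ to be {\it $\pi$-finite}, which here means that $\pi_*(X)\otimes\Q$ is finite-dimensional. We call its dimension the {\it rank} of $X$, and the largest degree in which it is nonzero the {\it top degree}. We say that $Y$ is {\it realizable} if $Y\simeq_\Q\B(X)$ for a simply-connected $\pi$-finite $X$. Such a $Y$ is again $\pi$-finite. One wants to know which $Y$ are realizable, and by which $X$.

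These questions have been answered one family at a time. Lupton and Smith \cite{LS1,LS2} realized two families of rank two, and excluded $S^4$ and $\mathbb CP^k$ for $k\leq4$. Bai, Liu and Xie \cite{BLX} excluded spaces with truncated polynomial cohomology when the connectivity of $X$ is large enough. After the low-dimensional cases in \cite{LS3,BL}, Bai, Liu and Zha \cite{BLZ1} excluded all even spheres and all products $K(\Q^s,n)\times K(\Q^t,n+1)$.

The possible $X$ are known in even fewer cases. Yamaguchi \cite{Y} found the elliptic $X$ for which $\B(X)$ has rank one, and \cite{BLZ1} treats $K(\Q^r,n)$ for $r\geq 2$. Most recently, Bai, Liu and Zha \cite{BLZ2} settled both questions for $K(\Q,n)\times K(\Q,n+2)$. In their list the realization is unique except when $n=4$, where there are realizations of arbitrarily large rank.

Our first theorem applies to every $Y$. It shows that the mechanism behind the exceptional case of \cite{BLZ2} is the only possible source of unbounded rank. Let $(\Lambda V,d)$ be a minimal Sullivan algebra with odd top degree $N=2p-1$ and $V^N=\Q y$. Let $W$ be a vector space in degree $p$, and let $\omega\in\Lambda^2W$ be {\it nondegenerate}, meaning that contraction $W^*\to W$ is bijective. The {\it stabilization} of $(\Lambda V,d)$ by $(W,\omega)$ is $\Lambda V\otimes\Lambda W$, with $dW=0$ and with $dy$ replaced by $dy+\omega$. We call $(\Lambda V,d)$ {\it short} if, in addition, $V^i=0$ for $p<i<N$.

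\begin{theorem}\label{finite}
There is a computable function $C(n,r)$, polynomially bounded in $r$ for each $n$, with the following property. Let $X$ be $\pi$-finite, and suppose that $\B(X)$ has top degree $n$ and rank $r$. Then either
\begin{enumerate}
\item $X$ has rank at most $C(n,r)$, or
\item the minimal model of $X$ is a stabilization of a short model with at most $C(n,r)$ generators.
\end{enumerate}
Moreover, stabilizing a short model does not change the rational homotopy type of the classifying space.
\end{theorem}

Thus $Y$ has realizations of unbounded rank if and only if it has a short realization. This can only happen when $n$ is even and $\pi_n(Y)\otimes\Q=\Q$.

Theorem \ref{finite} makes the realization problem a finite one. Realizability has an algebraic meaning over any field $\Bbbk$ of characteristic zero (Section \ref{prelim}), and $\Bbbk=\Q$ gives the notion above.

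\begin{theorem}\label{decide}
From the minimal model of a $\pi$-finite space $Y$ one can compute an affine scheme $\mathcal X_Y$ of finite type over $\Q$ such that, for every field $\Bbbk$ of characteristic zero, $Y$ is realizable over $\Bbbk$ if and only if $\mathcal X_Y(\Bbbk)\neq\emptyset$. In particular, realizability over $\mathbb R$ and over $\mathbb C$ is decidable.
\end{theorem}

When the top homotopy group of $Y$ lies well above the others, we solve the problem explicitly over $\Q$. Two families of models occur.

For a finite-dimensional graded space $W=W^{\geq2}$ and a nondegenerate $\omega\in\Lambda^2W$ of degree $n$, the {\it Heisenberg model} is
$$\cH(W,\omega)=(\Lambda W\otimes\Lambda y,d),\qquad dW=0,\quad dy=\omega.$$
Let $\osp(W,\omega)$ be the graded Lie algebra of linear derivations of $\Lambda W$ that annihilate $\omega$. Let $\osp_+(W,\omega)$ be the part that strictly lowers degree.

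Next let $P$ have a basis $x_1,\dots,x_s$ of positive even degrees, where $s\geq0$. Let $E$ be the exterior algebra on elements $e_i$ of degree $1-|x_i|$. Place $\Q^t$ in a large degree $N$ and put $H=E\otimes\Q^t$. The {\it Koszul model} is
$$\cK(P,t,N)=(\Lambda P\otimes\Lambda H,d),\qquad dP=0,\quad dh=\sum_i x_i\cdot(e_ih)\quad(h\in H).$$
Its derivations that preserve wordlength in $H$ give a differential graded Lie algebra (DGL) $\g(P,t)$, independent of $N$. It is described in Proposition \ref{koszul}.

\begin{theorem}\label{stable}
Let $Y$ be a $\pi$-finite rational space of top degree $n$, with $\pi_n(Y)=\Q^t$. Let $q\geq2$ be such that $\pi_i(Y)=0$ for $q<i<n$, and let $Y_0$ be the $q$-th Postnikov section of $Y$. Suppose that $Y\simeq_\Q\B(X)$ with $X$ $\pi$-finite.
\begin{enumerate}
\item If $n\geq3q$, then $Y\simeq Y_0\times K(\Q^t,n)$. The same holds if $n=3q-1$, $q$ is even and $t=1$.
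\item If $n\geq4q-1$, then one of the following holds.
\begin{enumerate}
\item The minimal model of $X$ is some $\cH(W,\omega)$, $t=1$, and $\osp_+(W,\omega)$ with zero differential is a Lie model of $Y_0$.
\item The minimal model of $X$ is some $\cK(P,t,n-1)$, and $\g(P,t)$ is a Lie model of $Y_0$.
\end{enumerate}
\end{enumerate}
Conversely, if a space $Y_0$ has Lie model $\osp_+(W,\omega)$, then $Y_0\times K(\Q,n)$ is realizable for all large $n\equiv|\omega|\pmod 4$. If it has Lie model $\g(P,t)$, then $Y_0\times K(\Q^t,n)$ is realizable for all large $n$.
\end{theorem}

The splitting in (1) can fail for $n=3q-1$; see Example \ref{sharp}. The two families of Lupton and Smith \cite{LS1} are Heisenberg models with $\dim W=2$ and Koszul models with $\dim P=2$. Part (1) removes the restrictions on degrees in \cite{LS1,LS2,BLX}.

\begin{corollary}\label{proj}
No space with rational cohomology $\Q[a]/(a^k)$, $k\geq2$, $|a|$ even, is realizable. In particular, no complex or quaternionic projective space of positive finite dimension is realizable.
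\end{corollary}

The case $k=2$ of the corollary is \cite[Theorem 1.1]{BLZ1}; the contribution here is $k\geq3$.

Two tools are taken from Bai, Liu and Zha: a module map from an acyclic closure to the derivations, whose constant part is injective \cite{BLZ1,BLZ2}, and the pairing given by the quadratic part of the top differential \cite{BLZ2}. They construct the module map in degrees where the obstructions vanish. For Theorem \ref{finite} we allow arbitrary obstructions and construct it on a subspace of controlled codimension. We then follow it to the end of the available range, where it takes values in the duals of the {\it lowest} generators. These are already bounded by induction.

Two questions remain open here. We do not know whether $C(n,r)$ can be taken independent of $n$. Also, over $\Q$ Theorem \ref{decide} only reduces realizability to the existence of a rational point.

\subsection*{Convention.} All spaces are simply-connected and have rational homology of finite type. Duals are denoted by $(-)^*$, and $\Lambda$ denotes the free graded commutative algebra.

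\subsection*{Organization.} Section 2 sets up the derivations as a module. Section 3 bounds the generators outside the middle degree. Section 4 treats the middle degree and proves Theorems \ref{finite} and \ref{decide}. Section 5 proves Theorem \ref{stable} and Corollary \ref{proj}.

\section{Preliminaries}\label{prelim}

Our reference for rational homotopy theory is \cite{FHT}. Sections 2--4 are valid over any field $\Bbbk$ of characteristic zero. A {\it model} is a minimal Sullivan algebra $A=(\Lambda V,d)$ with $V=V^{\geq2}$ finite-dimensional and nonzero. We write $N$ for its top degree and $t=\dim V^N$.

Let $\Der_j(A)$ be the space of derivations that lower degree by $j$. With the commutator bracket and the differential $D=[d,-]$, these form a DGL. Let $\Der'(A)$ be its {\it positive truncation}, consisting of all elements of degree $\geq2$ and the cycles of degree $1$. Given a basis of $V$, the symbol $(v,a)$ denotes the derivation sending the basis element $v$ to $a$ and the others to $0$, and $v^*=(v,1)$. We identify $V^*$ with the derivations taking $V$ to scalars. The component of a derivation in $V^*$ is its {\it constant part}.

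\begin{theorem}[{\cite[p.~313]{S}}]\label{sullivan}
If $A$ is the minimal model of $X$, then $\Der'(A)$ is a Lie model of $\B(X)$. In particular, $\pi_{j+1}(\B(X))\otimes\Q\cong H_j(\Der(A))$ for $j\geq1$.
\end{theorem}

Accordingly, we say that a model $A$ over $\Bbbk$ {\it realizes $Y$ over $\Bbbk$} if the cochain algebra $C^*(\Der'(A))$ is quasi-isomorphic to $M_Y\otimes\Bbbk$, where $M_Y$ is the minimal model of $Y$.

We have $\Der_j(A)=0$ for $j>N$, and $\Der_N(A)=(V^N)^*$ consists of cycles. So $\B(X)$ has top degree $n=N+1$, and its top group has dimension $t$ \cite[Proposition 2.2]{LS1}. The subspace $(V^N)^*$ is central in $\Der'(A)$, because a derivation of positive degree sends each generator to an element of degree less than $N$. We put
$$r=\sum_{j\geq1}\dim H_j(\Der(A)).$$

Regrade the derivations by setting $\cD^j=\Der_{N-j}(A)$. Under $(a\theta)(v)=a\cdot\theta(v)$, the complex $\cD$ is a differential $A$-module. As a graded module it is free:
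$$\cD=A\otimes M,\qquad M^j=(V^{N-j})^*\quad(0\leq j\leq N-2).$$
It is {\it minimal}, that is, $D(M)\subset A^+\otimes M$, because $d$ is decomposable. Moreover,
\begin{equation}\label{total}
\sum_{j\leq N-1}\dim H^j(\cD)=r.
\end{equation}

\begin{lemma}\label{exact}
Let $F=A\otimes G$ be a minimal differential $A$-module with $G=G^{\geq0}$. Then $F_{<j}=A\otimes G^{<j}$ is a differential submodule, and there is an exact sequence
$$H^j(F)\longrightarrow G^j\longrightarrow H^{j+1}(F_{<j})\longrightarrow H^{j+1}(F),$$
whose middle map is induced by the differential.
\end{lemma}

\begin{proof}
Since $A^1=0$, the differential sends $G^i$ into $A\otimes G^{<i}$. The quotient $F/F_{<j}$ vanishes below degree $j$, and its cohomology in degree $j$ is $G^j$. Now use the long exact sequence of the pair.
\end{proof}

Suppose that $V^N=\Bbbk y$, and let $\omega\in\Lambda^2V^{<N}$ be the quadratic part of $dy$. Following \cite{BLZ2}, define
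$$\Sigma:(V^{<N})^*\longrightarrow V^{<N},\qquad \Sigma f=f(\omega).$$
The pairing $(f,g)\mapsto g(\Sigma f)$ is symmetric up to sign. Hence the component $(V^a)^*\to V^{N+1-a}$ of $\Sigma$ is, up to sign, the transpose of the component $(V^{N+1-a})^*\to V^a$.

\begin{lemma}\label{sigma}
Suppose that $V^N=\Bbbk y$, and let $\theta$ be a derivation of degree less than $N$ with constant part $f$. Then the linear part of $(D\theta)(y)$ is $\pm\Sigma f$.
\end{lemma}

\begin{proof}
We have $(D\theta)(y)=d(\theta y)\pm\theta(dy)$. The first term is decomposable, and the linear part of $\theta(dy)$ is $f(\omega)$.
\end{proof}

Finally, recall the {\it acyclic closure} $(A\otimes\Lambda\ov V,\delta)$, which is the minimal model of the path space fibration \cite[\S16(b)]{FHT}. Here $\ov V^j=V^{j+1}$, the cohomology is $\Bbbk$, and
\begin{equation}\label{closure}
\delta\ov v-v\in (A^+)^2\oplus(A^+\otimes\Lambda^+\ov V).
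\end{equation}
It is constructed one degree at a time, and we may take $\delta\ov v=v$ when $dv=0$.

\section{Dimension estimates outside the middle degree}

In Sections 3 and 4, a quantity is called {\it bounded} if it is at most a computable function of $(N,r)$ that is polynomially bounded in $r$ for each $N$.

We first show that many closed generators in one degree force many more generators in other degrees.

\begin{proposition}\label{lower}
Let $Z\subset V^p\cap\ker d$ have dimension $z\geq1$, and let $l\geq1$ satisfy $l(p-1)\leq N-2$. Then
$$\dim V^{N-l(p-1)}\ \geq\ t\binom zl-r\,l\,z^{l-1}.$$
\end{proposition}

\begin{proof}
Let $\ov Z$ be a copy of $Z$ in degree $p-1$, and put $\Gamma_i=\Lambda^i\ov Z\otimes M^0$. Give $A\otimes\Lambda\ov Z\otimes M^0$ the differential $\delta$ that extends $d$ by $\delta\ov v=v$ and $\delta M^0=0$. In characteristic zero, $\delta:\Gamma_i\to Z\otimes\Gamma_{i-1}$ is injective for $i\geq1$.

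For $0\leq i\leq l$ we construct subspaces $Q_i\subset\Gamma_i$ and linear maps $\Phi:Q_i\to\cD^{i(p-1)}$ such that
$$\delta Q_i\subset Z\otimes Q_{i-1},\qquad D\Phi=\Phi\delta,$$
where $\Phi$ is extended $A$-linearly. Start with $Q_0=M^0$ and the inclusion $M^0\subset\cD$. Given $Q_{i-1}$, put
$$Q_i'=\{\gamma\in\Gamma_i:\delta\gamma\in Z\otimes Q_{i-1}\}.$$
Its codimension in $\Gamma_i$ is at most $z\cdot\operatorname{codim}Q_{i-1}$. For $\gamma\in Q_i'$ we have $D\Phi(\delta\gamma)=\Phi(\delta^2\gamma)=0$. Thus $\gamma\mapsto[\Phi(\delta\gamma)]$ is a linear map from $Q_i'$ to $H^{i(p-1)+1}(\cD)$. Since $i(p-1)+1\leq N-1$, the target has dimension at most $r$ by (\ref{total}).

Let $Q_i$ be the kernel of this map. Choose $\Phi(\gamma)$, linearly in $\gamma\in Q_i$, so that $D\Phi(\gamma)=\Phi(\delta\gamma)$. Then $\operatorname{codim}Q_i\leq z\cdot\operatorname{codim}Q_{i-1}+r$, and hence
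$$\operatorname{codim}Q_l\leq r(1+z+\dots+z^{l-1})\leq r\,l\,z^{l-1}.$$

Let $\varphi:Q_i\to M^{i(p-1)}$ be the constant part of $\Phi$. We claim that $\varphi$ is injective. This is clear for $i=0$. Suppose that $i\geq1$ and $\varphi(\gamma)=0$. Then $\Phi(\gamma)\in A^+\cD$, so $D\Phi(\gamma)\in(A^+)^2\cD$ by minimality. The component of $D\Phi(\gamma)=\Phi(\delta\gamma)$ in $V\otimes M$ is $({\rm id}\otimes\varphi)(\delta\gamma)$, which therefore vanishes. By induction $\delta\gamma=0$, so $\gamma=0$.

It follows that $\dim M^{l(p-1)}\geq\dim Q_l$. Since $\dim\Gamma_l\geq t\binom zl$ for either parity of $p$, this is the assertion.
\end{proof}

\begin{proposition}\label{off}
The dimension of $V^i$ is bounded for every $i\neq(N+1)/2$.
\end{proposition}

\begin{proof}
We first treat the degrees $p\leq N/2$, by induction on $p$. The number
$$c=\dim V^{<p}+\dim(\Lambda V^{<p})^{p+1}$$
is bounded by the induction hypothesis. Put $z=\dim(V^p\cap\ker d)$. Since $dV^p\subset(\Lambda V^{<p})^{p+1}$, we have $\dim V^{\leq p}\leq z+c$.

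Take $l=\lfloor(N-2)/(p-1)\rfloor$. Then $l\geq2$ and $2\leq N-l(p-1)\leq p$. If $z\geq2l$, Proposition \ref{lower} gives
$$\frac{z^l}{2^l\,l!}\leq\binom zl\leq r\,l\,z^{l-1}+z+c\leq(rl+c+1)z^{l-1}.$$
So in all cases $z\leq2^l\,l!\,(rl+c+1)$, and $\dim V^p$ is bounded.

Now let $0\leq j\leq N/2-1$. By Lemma \ref{exact} and (\ref{total}),
$$\dim M^j\leq r+\sum_{i<j}\dim M^i\cdot\dim A^{j+1-i}.$$
The spaces $A^{j+1-i}$ involve only generators of degree at most $N/2$. By induction on $j$, the dimension of $M^j=(V^{N-j})^*$ is bounded. This covers all degrees $\geq N/2+1$.
\end{proof}

\section{The middle degree}

If $N$ is even, Proposition \ref{off} bounds all of $V$. In Subsections \ref{sub1} and \ref{sub2} we assume that $N=2p-1$. The proofs of Theorems \ref{finite} and \ref{decide} are in Subsection \ref{sub3}.

\subsection{Splitting off a quadratic form}\label{sub1}

\begin{proposition}\label{split}
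Either $\dim V^p$ is bounded, or $t=1$ and $A$ is a stabilization of a model $A_0$ with a bounded number of generators.
\end{proposition}

\begin{proof}
Put $c=\dim(\Lambda V^{<p})^{p+1}$, which is bounded, and assume that $\dim V^p>2c+r$. The space $Z=V^p\cap\ker d$ has codimension at most $c$ in $V^p$. Proposition \ref{lower} with $l=1$ gives
$$\dim V^p\geq t(\dim V^p-c)-r.$$
Hence $t=1$, and we write $V^N=\Bbbk y$.

For $v\in Z$, the derivation $(y,v)$ is a cycle of degree $p-1\geq1$. It is a boundary for all $v$ in a subspace of codimension at most $r$ in $Z$. By Lemma \ref{sigma}, these $v$ lie in the image of $\Sigma$. So the form $g(\Sigma f)$ on $(V^p)^*$ has a radical of dimension at most $c+r$.

Let $\omega_p$ be the component of $dy$ in $\Lambda^2V^p$. For degree reasons, $dy-\omega_p$ and the differentials of all other generators are at most linear in $V^p$, with coefficients in $(\Lambda V^{<p})^{\leq p}$. Only generators of degree greater than $p$ can have $V^p$ in their differentials. By Proposition \ref{off}, these terms therefore involve only a subspace $V_1\subset V^p$ of bounded dimension $e$.

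On the annihilator of $V_1$ in $(V^p)^*$, the form has a radical of dimension at most $e+c+r$. Choose a complement $W'$ to that radical inside the annihilator. The form is nondegenerate on $W'$, and $W'$ has codimension at most $2e+c+r$ in $(V^p)^*$.

Put $W=\Sigma(W')$, and let $V_0^p\subset V^p$ be the annihilator of $W'$. Then
$$V^p=W\oplus V_0^p,\qquad V_1\subset V_0^p,\qquad W'=W^*.$$
Since $f(\omega_p)\in W$ for every $f\in W'$, the element $\omega_p$ has no component in $W\otimes V^p_0$. Its component $\omega_W\in\Lambda^2W$ is nondegenerate, and it is the only place where $W$ occurs in the differential of a generator.

It follows that $Df=\pm(y,\Sigma f)$ for $f\in W^*$. From $D^2f=0$ we get $d(\Sigma f)=0$, that is, $dW=0$. Let $V_0$ be $V$ with $V^p$ replaced by $V_0^p$. Define $d_0y=dy-\omega_W$, and let $d_0=d$ on the other generators of $V_0$. Then $d_0^2=0$, and $A$ is the stabilization of $A_0=(\Lambda V_0,d_0)$ by $(W,\omega_W)$.
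\end{proof}

\subsection{The effect of stabilization}\label{sub2}

\begin{proposition}\label{effect}
Let $A$ be the stabilization of $A_0=(\Lambda V_0,d_0)$ by $(W,\omega_W)$.
\begin{enumerate}
\item If $A_0$ is short, then extension by zero on $W$ is a quasi-isomorphism of DGLs $\Der'(A_0)\to\Der'(A)$.
\item If $A_0$ is not short, then $\sum_{j\geq1}\dim H_j(\Der(A))\geq\dim W$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $V_0^N=\Bbbk y$, and put $R=\Lambda V_0^{<p}$. For a cycle or arbitrary element $b\in R$ and for $g\in W^*$, we have
\begin{equation}\label{cone}
D(bg)=(db)g\pm(y,b\,\Sigma g).
\end{equation}

(1) A derivation of positive degree of $A_0$ sends no generator to an element involving $y$. Hence extension by zero commutes with the differentials, and it clearly preserves brackets. Put
$$\mathcal C=(R\otimes W^*)\oplus(y,R\otimes W)\subset\Der(A).$$
Since $A_0$ is short, comparing degrees gives $\Der_j(A)=\Der_j(A_0)\oplus\mathcal C_j$ for $j\geq1$. In degree $0$ the two subspaces are still linearly independent. By (\ref{cone}), $\mathcal C$ is a subcomplex, and it is the mapping cone of an isomorphism $R\otimes W^*\to R\otimes W$. So $\mathcal C$ is acyclic, which proves (1).

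(2) Let $i$ be the largest integer with $p<i<N$ and $V_0^i\neq0$. Generators of degree $i$ can occur only in $dy$. So each $f\in(V^i_0)^*$ satisfies $Df=\pm(y,b_f)$, where $b_f=f(dy)$ has degree $N+1-i<p$. Thus $b_f\in R$, and $db_f=0$ because $D^2f=0$. By (\ref{cone}), for $g\in W^*$ and a suitable sign,
$$\theta_{g,f}=(\Sigma g)\cdot f\pm b_f\cdot g$$
is a cycle of degree $i-p\geq1$.

Consider the map $\Der_{i-p}(A)\to\Hom(V_0^i,W)$ that records the $W$-component of the values on $V_0^i$. The cycles $\theta_{g,f}$ span a subspace that maps onto the target. It remains to see that this map kills boundaries.

Let $\theta$ have degree $i-p+1$, and let $v\in V_0^i$. Then $d(\theta v)$ is decomposable. Also $dv\in\Lambda V_0^{<i}$, and $\theta$ sends $V_0^{<i}$ into degrees at most $p-2$. So $\theta(dv)$ does not involve $W$. Hence $(D\theta)(v)$ has no $W$-component, and $\dim H_{i-p}(\Der(A))\geq\dim W$.
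\end{proof}

\subsection{Finiteness and decidability}\label{sub3}

\begin{proof}[Proof of Theorem \ref{finite}]
We work over any field $\Bbbk$ of characteristic zero, with $N=n-1$. By Propositions \ref{off} and \ref{split}, either $\dim V$ is bounded, or $A$ is the stabilization of a model $A_0$ with a bounded number of generators by some $(W,\omega_W)$. In the second case, if $A_0$ is not short, then $\dim W\leq r$ by Proposition \ref{effect}\,(2), and $\dim V$ is again bounded. Let $C(n,r)$ be the largest of the bounds obtained. It does not depend on $\Bbbk$. The last assertion is Proposition \ref{effect}\,(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{decide}]
A rationally contractible $Y$ is realized by a point. Otherwise let $Y$ have top degree $n$ and rank $r$. By the preceding proof, if $Y$ is realizable over $\Bbbk$, then it is realized by a model with at most $C(n,r)$ generators, all of degree less than $n$.

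Fix one of the finitely many graded $\Q$-vector spaces $V$ of this size, up to isomorphism. Fix also an integer $s$ with $0\leq s\leq\dim\Der_1(\Lambda V)$. Regard the coefficients of the following data as unknowns.
\begin{enumerate}
\item A decomposable differential $d$ on $\Lambda V\otimes\Bbbk$, subject to $d^2=0$.
\item Linear maps $\iota:\Bbbk^s\to\Der_1$, $\rho:\Der_1\to\Bbbk^s$ and $\sigma:\Der_0\to\Der_1$, subject to
$$D\iota=0,\qquad\rho\iota={\rm id},\qquad\iota\rho+\sigma D={\rm id}.$$
These equations can be solved exactly when the cycles in $\Der_1$ have dimension $s$. The map $\iota$ then identifies $\Bbbk^s$ with these cycles, and the structure constants of $\Der'$ are polynomials in the unknowns.
\item The values on generators of an algebra map $\psi:M_Y\otimes\Bbbk\to C^*(\Der')$, subject to commuting with the differentials.
\item A contracting homotopy for the mapping cone of the linear part of $\psi$.
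\end{enumerate}
There are finitely many unknowns, and the conditions are polynomial equations over $\Q$.

Both the source and the target of $\psi$ are simply-connected Sullivan algebras. So they are quasi-isomorphic if and only if some $\psi$ is a quasi-isomorphism. This in turn holds if and only if the linear part of $\psi$ is one \cite[Proposition 14.13]{FHT}.

Let $\mathcal X_Y$ be the disjoint union of these affine schemes over all $(V,s)$. It has the stated property. The existence of a real or complex point is decidable by Tarski's theorem \cite{Ta}.
\end{proof}

\section{The stable range}

From now on $\Bbbk=\Q$. In Subsection \ref{s1} we compute the homotopy of the classifying space for the two families of models. In Subsections \ref{s2} and \ref{s3} we show that a large gap forces a model into these families. Subsection \ref{s4} completes the proofs and gives the example showing sharpness.

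\subsection{Classifying spaces that split}\label{s1}

\begin{proposition}\label{nondeg}
Suppose that $V^N=\Q y$ and that $\Sigma$ is bijective. Then $\Der'(A)$ is quasi-isomorphic to a product of DGLs $\g\times\Q y^*$.
\end{proposition}

\begin{proof}
Let $\widetilde\g$ consist of the derivations $\theta$, of any degree, with $\theta(V)\subset A^+$ and $\theta(y)\in(A^+)^2$. It is a sub-DGL. The quotient complex $\Der(A)/(\widetilde\g\oplus\Q y^*)$ is $(V^{<N})^*\oplus(y,V)$. By Lemma \ref{sigma} its differential is $\pm\Sigma$, so its homology is spanned by $(y,y)$ in degree $0$. Thus $\widetilde\g\oplus\Q y^*\to\Der(A)$ is a homology isomorphism in positive degrees. Take for $\g$ the positive truncation of $\widetilde\g$, and recall that $y^*$ is central in $\Der'(A)$.
\end{proof}

\begin{proposition}\label{heis}
Suppose that no nonzero element of $\osp_+(W,\omega)$ has degree greater than the lowest degree of $W$. Then $\Der'(\cH(W,\omega))$ is quasi-isomorphic to $\osp_+(W,\omega)\times\Q y^*$, with zero differential. For any $(W,\omega)$, the Lie algebra $\osp_+(W,\omega)$ embeds in $H(\Der'(\cH(W,\omega)))$.
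\end{proposition}

\begin{proof}
In positive degrees the derivations are $\Der(\Lambda W)\oplus(y,\Lambda W)$. The differential is $D\theta=\pm(y,\theta(\omega))$ on the first summand and zero on the second.

By nondegeneracy, $\Sigma$ identifies $\theta\mapsto\theta(\omega)$ with the multiplication $\Lambda W\otimes W\to\Lambda W$, whose image is $\Lambda^+W$. Hence the inclusion of $\mathfrak p\times\Q y^*$ is a quasi-isomorphism, where $\mathfrak p$ is the Lie algebra of positive-degree derivations of $\Lambda W$ that annihilate $\omega$. This proves the second assertion.

By exactness of the Koszul complex, the kernel of $\Lambda W\otimes W\to\Lambda W$ is generated over $\Lambda W$ by its part in $W\otimes W$. That part is $\osp(W,\omega)$. Under the hypothesis, multiplying an element of $\osp(W,\omega)$ by $\Lambda^+W$ never gives a nonzero derivation of positive degree. So $\mathfrak p=\osp_+(W,\omega)$.
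\end{proof}

For the Koszul model, put $K=\Lambda P$, and let $\mathcal E=K\otimes E\otimes\Q^t$ with differential given by multiplication by $\sum x_ie_i$. Up to a shift in degree, $\mathcal E$ is the Koszul resolution of $\Q^t$ over $K$. Let $\g(P,t)$ be the positive truncation of the DGL
$$\Der(K)\ltimes\End_K(\mathcal E),\qquad D=\Big[\sum x_ie_i,-\Big].$$
Up to isomorphism, it does not depend on the degree in which $\Q^t$ is placed.

\begin{proposition}\label{koszul}
Put $s_0=\sum_i(|x_i|-1)$, and let $N\geq\max(2,2s_0+1)$. Then $\Der'(\cK(P,t,N))$ is quasi-isomorphic to $\g(P,t)\times(V^N)^*$. As graded vector spaces,
$$H(\g(P,t))\cong(K^+\otimes P^*)_{>0}\ \oplus\ \frac{\End(\Q^t)\otimes E^+}{{\rm id}\otimes\langle e_1,\dots,e_s\rangle},$$
where $E^+$ is the augmentation ideal of $E$, and all elements are graded by the amount by which they lower degree.
\end{proposition}

\begin{proof}
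Give $H$ weight $1$ and $P$ weight $0$. The differential preserves weight. Now $H$ lies in degrees $[N-s_0,N]$ and $P$ lies in degrees $\leq s_0+1$. So every derivation of positive degree is a sum of terms of weights $0$ and $-1$.

The weight $0$ part of $\Der'$ is $\g(P,t)$. The weight $-1$ part is the positive truncation of $\Hom_K(\mathcal E,K)$, whose homology is the central subspace $(V^N)^*$. This proves the first assertion.

For the second, $H(\End_K(\mathcal E))={\rm Ext}_K(\Q^t,\Q^t)=\End(\Q^t)\otimes E$. The connecting map from $\Der(K)=K\otimes P^*$ is $K$-linear and sends $x_i^*$ to $\pm\,{\rm id}\otimes e_i$. It vanishes on $K^+\otimes P^*$, since $K^+$ acts trivially on ${\rm Ext}$. The long exact sequence gives the formula.
\end{proof}

\subsection{Consequences of a gap}\label{s2}

In Subsections \ref{s2} and \ref{s3}, we fix $m\geq1$ and a model $A$ with
\begin{equation}\label{gap}
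H_j(\Der(A))=0\qquad\text{for }m<j<N.
\end{equation}
We also assume that
\begin{equation}\label{range}
N\geq3m+2,\qquad\text{or}\qquad N=3m+1,\ \ m\text{ is odd and }t=1.
\end{equation}
Put $e=N-m-2$, so that $e\geq m$. Let $J$ be the set of integers $j$ with $m<j\leq e$. It is invariant under $j\mapsto N-1-j$.

\begin{lemma}\label{iso}
There is a map of differential $A$-modules
$$\Phi:A\otimes(\Lambda\ov V)^{\leq e}\otimes M^0\longrightarrow A\otimes M^{\leq e}\subset\cD$$
which is the identity on $M^0$ and is an isomorphism onto $A\otimes M^{\leq e}$. In particular,
\begin{equation}\label{count}
\dim V^{N-j}=t\cdot\dim(\Lambda\ov V)^j\qquad(0\leq j\leq e).
\end{equation}
If $t=1$, then $V^{j+1}$ lies in the image of $\Sigma$ for $1\leq j\leq e$.
\end{lemma}

\begin{proof}
Put $G=\Lambda\ov V\otimes M^0$ and $F=A\otimes G$, with the differential of the acyclic closure. Suppose that an isomorphism $\Phi:F_{<j}\to\cD_{<j}$ has been constructed, where $1\leq j\leq e$.

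Both $F$ and $\cD$ have no cohomology in degrees $j$ and $j+1$; for $\cD$ this is (\ref{gap}). Lemma \ref{exact} therefore gives isomorphisms
$$G^j\cong H^{j+1}(F_{<j})\cong H^{j+1}(\cD_{<j})\cong M^j.$$
If $\gamma\in G^j$ corresponds to $\mu\in M^j$, then $D\mu-\Phi(\delta\gamma)=D\nu$ for some $\nu\in\cD_{<j}$. Choose $\nu$ linearly in $\gamma$ and set $\Phi(\gamma)=\mu-\nu$. This extends the isomorphism by one degree.

Now let $t=1$, identify $M^0$ with $\Q y^*$, and take $v\in V^{j+1}$. For $\gamma\in\Lambda^+\ov V$ of degree at most $e$, the element $\Phi(\gamma)(y)$ has positive degree. So by (\ref{closure}) the linear part of $(D\Phi(\ov v))(y)=\Phi(\delta\ov v)(y)$ is $v$. Lemma \ref{sigma} shows that $v$ lies in the image of $\Sigma$.
\end{proof}

\begin{lemma}\label{middle}
For $j\in J$ we have $(\Lambda^{\geq2}\ov V)^j=0$ and $\dim\ov V^j=\dim\ov V^{N-1-j}$. If $\ov V^j\neq0$ for some $j\in J$, then $t=1$.
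\end{lemma}

\begin{proof}
Put $j'=N-1-j$. Applying (\ref{count}) to $j$ and to $j'$ gives
$$\dim\ov V^{j'}=t\dim(\Lambda\ov V)^j\geq t\dim\ov V^j=t^2\dim(\Lambda\ov V)^{j'}\geq t^2\dim\ov V^{j'}.$$
So equality holds throughout, and the assertions follow.
\end{proof}

\begin{lemma}\label{bij}
If $t=1$ and $(\Lambda^{\geq2}\ov V)^{\leq m}=0$, then $\Sigma$ is bijective.
\end{lemma}

\begin{proof}
Let $1\leq j\leq e$. By Lemma \ref{middle} and the hypothesis, $(\Lambda\ov V)^j=\ov V^j$. By Lemma \ref{iso}, the map $\Sigma:(V^{N-j})^*\to V^{j+1}$ is a surjection between spaces of equal dimension. So it and its transpose are bijective. Since $e\geq\lfloor(N-1)/2\rfloor$, this accounts for every component of $\Sigma$.
\end{proof}

\subsection{Determination of the model}\label{s3}

Fix a homogeneous basis of $V$. Call a basis element of $\ov V$ {\it low} if its degree is at most $m$, and {\it intermediate} if its degree lies in $J$.

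\begin{lemma}\label{tri}
One of the following holds.
\begin{enumerate}
\item[(I)] There are no intermediate elements, and every nonzero monomial in low elements has degree at most $m$.
\item[(II)] We have $t=1$, and $\Sigma$ is bijective.
\end{enumerate}
If $N\geq4m+2$ and {\rm(I)} fails, then $V=W\oplus\Q y$, where $\ov W$ is spanned by the intermediate elements.
\end{lemma}

\begin{proof}
Suppose first that some nonzero monomial in low elements has degree greater than $m$. Choose one that is minimal under divisibility. It is decomposable, and its degree is at most $m+j\leq2m$, where $j$ is the least degree of its factors. By Lemma \ref{middle} its degree is not in $J$, so it is at least $N-m-1$.

By (\ref{range}) this forces $N=3m+1$, $t=1$ and $j=m$. There is then no basis element of degree less than $m$, since its product with one of degree $m$ would have degree in $J$. So Lemma \ref{bij} gives (II).

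Suppose next that there is an intermediate element. By Lemma \ref{middle}, $t=1$, and there is an intermediate element of degree $j\leq(N-1)/2$. Its product with a low element $\xi$ cannot have degree in $J$. Hence
\begin{equation}\label{xi}
|\xi|\geq N-m-1-j\geq\frac{N-1}2-m.
\end{equation}
By (\ref{range}), this gives $|\xi|>m/2$; in the boundary case we use that $m$ is odd. So $(\Lambda^{\geq2}\ov V)^{\leq m}=0$, and Lemma \ref{bij} gives (II).

If $N\geq4m+2$, the first case does not arise, and (\ref{xi}) shows that in the second there are no low elements. Then (\ref{count}) gives $V^{N-j}=0$ for $1\leq j\leq m$. This proves the last assertion.
\end{proof}

\begin{proposition}\label{isK}
In case {\rm(I)}, $A\cong\cK(P,t,N)$ with $P=V^{\leq m+1}$ and $s_0\leq m$.
\end{proposition}

\begin{proof}
The low elements have odd degrees, since their powers have bounded degree, and the sum of their degrees is at most $m$. So $P$ is evenly graded, $dP=0$, and $s_0\leq m$. We have $V=P\oplus H$ with $H=V^{\geq N-m}$. Put $K=\Lambda P$. Since $2(N-m)>N+1$, we can write
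$$d|_H=d_0+d_1,\qquad d_0:H\to K,\quad d_1:H\to K^+\otimes H.$$
Then $\mathcal E'=(K\otimes H,d_1)$ is a complex of free $K$-modules, and $d_0$ extends to a $K$-linear map with $d_0d_1=0$.

The dual complex $\Hom_K(\mathcal E',K)$ is the subcomplex $K\otimes M^{\leq m}$ of $\cD$. Take the acyclic closure with $\delta\ov x=x$ for $x\in P$. We have $(\Lambda\ov V)^{\leq m}=\Lambda\ov P$ and $A^{\leq m}\subset K$. So the map $\Phi$ of Lemma \ref{iso} restricts to an isomorphism of complexes of $K$-modules
$$(K\otimes\Lambda\ov P,\delta)\otimes M^0\ \xrightarrow{\ \cong\ }\ \Hom_K(\mathcal E',K).$$
The source is a Koszul complex. Dualizing shows that $\mathcal E'$ is isomorphic to the complex $\mathcal E$ defining $\cK(P,t,N)$.

It also follows that the homology of $\Hom_K(\mathcal E',K)$ is concentrated in derivation degree $N$. The cycle $d_0$, which has derivation degree $-1$, is therefore a boundary. That is, $d_0=\psi d_1$ for a $K$-linear map $\psi:\mathcal E'\to K$ of degree $0$. For $h\in H$ we get
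$$d(h+\psi(h))=d_0h+d_1h=({\rm id}+\psi)(d_1h).$$
Replacing each $h$ by $h+\psi(h)$ removes $d_0$, and so $A\cong\cK(P,t,N)$.
\end{proof}

\begin{proposition}\label{isH}
If $N\geq4m+2$ and {\rm(I)} fails, then $A\cong\cH(W,\omega)$, with $W$ in degrees $\geq m+2$.
\end{proposition}

\begin{proof}
By Lemma \ref{tri}, $V=W\oplus\Q y$, the space $\ov W$ lies in degrees in $J$, and $\Sigma$ is bijective. We first show that $dW=0$.

Let $w\in W$ be a basis element. If a monomial of $dw$ contained two distinct basis elements $w_1,w_2$, then $\ov w_1\ov w_2$ would have degree in $J$, contrary to Lemma \ref{middle}. So $dw$ is a combination of powers $x^k$, $k\geq2$, of even basis elements.

Suppose that $x^k$ occurs in $dw$, so that $|w|\geq2|x|-1$. If $w'\neq x$ is a basis element of degree $N+1-|w|$, then
$$m<|\ov x\,\ov{w}'|=|x|-1+N-|w|\leq N-|x|\leq e,$$
again contrary to Lemma \ref{middle}. Since $\Sigma$ is bijective, it follows that $W^{N+1-|w|}=\Q x$ and $W^{|w|}=\Q w$, and that $xw$ occurs in $dy$. The same argument shows that $w$ is the only basis element of $W$ whose differential contains a power of $x$. Hence $x^{k+1}$ occurs in $d^2y$ with nonzero coefficient, a contradiction. So $dW=0$.

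Now write $dy=\omega+\omega_l+\omega_{l+1}+\cdots$, where $\omega_i$ has wordlength $i$ and $l\geq3$. Since $\omega$ is nondegenerate, $\omega_l=\theta(\omega)$ for a derivation $\theta$ of $\Lambda W$ of degree $0$ that raises wordlength by $l-2$. The automorphism $w\mapsto w-\theta(w)$ of $\Lambda W$ removes $\omega_l$ and otherwise changes only terms of higher wordlength. After finitely many such steps, $dy=\omega$.
\end{proof}

\subsection{Realization in the stable range}\label{s4}

\begin{proof}[Proof of Theorem \ref{stable}]
Let $A$ be the minimal model of $X$, and put $N=n-1$ and $m=q-1$. Theorem \ref{sullivan} gives (\ref{gap}), and the hypothesis of (1) is (\ref{range}).

In case (I) of Lemma \ref{tri}, Propositions \ref{isK} and \ref{koszul} apply, because $N\geq2m+1\geq2s_0+1$. In case (II), Proposition \ref{nondeg} applies. In both cases $\Der'(A)$ is quasi-isomorphic to a product $\g\times(V^N)^*$. By (\ref{gap}), the homology of $\g$ lies in degrees $\leq m$. So $\g$ is a Lie model of $Y_0$, and (1) follows.

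The hypothesis of (2) is $N\geq4m+2$. In case (I) we obtain (b). Otherwise $A\cong\cH(W,\omega)$ by Proposition \ref{isH}. By the second assertion of Proposition \ref{heis} and by (\ref{gap}), $\osp_+(W,\omega)$ lies in degrees $\leq m$. Since $W$ lies in degrees $\geq m+2$, the first assertion of Proposition \ref{heis} gives (a).

For the converse, Proposition \ref{koszul} shows that $\cK(P,t,n-1)$ realizes $Y_0\times K(\Q^t,n)$ for all large $n$. Given $(W,\omega)$, raise all degrees in $W$ by $2j$. This raises $|\omega|$ by $4j$ and leaves $\osp_+(W,\omega)$ unchanged. For large $j$, Proposition \ref{heis} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{proj}]
Such a space $Y$ has minimal model $(\Lambda(a,b),\ db=a^k)$. Put $q=|a|$, which is even. Then $n=kq-1$ and $t=1$. If $k\geq3$ and $Y$ were realizable, Theorem \ref{stable}\,(1) would give $Y\simeq_\Q K(\Q,q)\times K(\Q,n)$. This space has infinite-dimensional cohomology, a contradiction. For $k=2$, the statement is that no even sphere is realizable, which is \cite[Theorem 1.1]{BLZ1}.
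\end{proof}

\begin{example}\label{sharp}
The splitting in Theorem \ref{stable}\,(1) fails for $(q,n)=(3,8)$. Consider generators $x_1,x_2$ of degree $2$, $a,b$ of degree $4$, $u$ of degree $5$, $w_1,w_2$ of degree $6$ and $y$ of degree $7$. Let the nonzero differentials be
$$dw_1=x_2u,\qquad dw_2=-x_1u,\qquad dy=x_1w_1+x_2w_2+ab.$$
The derivations of degrees $3$ to $6$ have the following bases.
$$\begin{array}{c|l}
\text{degree}&\text{derivations}\\ \hline
6&w_i^*\\
5&u^*,\ (y,x_i)\\
4&a^*,\ b^*,\ (w_i,x_j)\\
3&(y,a),\ (y,b),\ (y,x_ix_j),\ (u,x_i)
\end{array}$$
Up to sign, $D$ acts by
\begin{gather*}
w_i^*\mapsto(y,x_i),\qquad a^*\mapsto(y,b),\qquad b^*\mapsto(y,a),\qquad (w_i,x_j)\mapsto(y,x_ix_j),\\
u^*\mapsto(w_1,x_2)-(w_2,x_1),\qquad (u,x_i)\mapsto(w_1,x_2x_i)-(w_2,x_1x_i).
\end{gather*}
So $H_j(\Der)=0$ for $3\leq j\leq6$. The derivations
$$\theta_1=(a,x_2)-(w_2,b),\qquad\theta_2=(b,x_1)-(w_1,a),\qquad\theta_3=(y,u)$$
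are cycles of degree $2$. They satisfy
$$[\theta_1,\theta_2]=-Du^*,\qquad[\theta_1,\theta_3]=[\theta_2,\theta_3]=0,\qquad[u^*,\theta_3]=y^*.$$
Their Lie--Massey triple product is therefore $\pm y^*\neq0$, and it has no indeterminacy because $H_5(\Der)=0$. In a product $\g\times\Q y^*$ with $H_7(\g)=0$, every such triple product vanishes. Hence $K(\Q,8)$ does not split off this classifying space.
\end{example}

\end{document}
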